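# The critical ridge exponent for PINNs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A physics-informed neural network (PINN) is trained on finitely many collocation points and may violate its equation between them. Doumèche, Biau and Boyer proved that a ridge penalty of size $N^{-\kappa}$, where $N$ is the number of points, restores risk-consistency when $\kappa$ is a small explicit constant. We determine the optimal range of $\kappa$. For tanh networks with $H$ hidden layers in dimension $d$, and for linear or nonlinear polynomial PDE systems, the critical exponent is
$$\kappa^\star=\max\Big(\frac1q,\frac2{Hd}\Big),$$
where $q$ is the degree of the system when each derivative is counted $H$ times. Ridge PINNs are risk-consistent for every $\kappa<\kappa^\star$. For every $\kappa>\kappa^\star$, there is a PDE system for which the theoretical risk of all global minimizers tends to infinity, whatever the width. For approximate minimizers, the sharp scale of the penalty is $(\log N/N)^{\kappa^\star}$. For the Navier–Stokes equations with two hidden layers, the exponent $1/116$ is replaced by the threshold $1/4$.

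## 1. Introduction

**Physics-informed neural networks.** A PINN (Raissi et al., 2019) is fitted by minimizing a loss that combines observations, boundary values, and the residual of a partial differential equation (PDE) at sampled collocation points. Since the residual is only sampled, a small loss does not imply that the equation nearly holds. Doumèche, Biau and Boyer (2025), hereafter DBB, constructed minimizing sequences whose true risk diverges. Andersen and Matsubara (2026) attribute well-known practical failures of PINNs to overfitting.

**How much regularization is needed?** The consistency theorem of DBB (Theorem 4.6) shows that a penalty $\lambda\|\theta\|_2^2$ on the parameters removes this defect. It applies to polynomial PDE systems of degree $\deg$, with $n_e$ boundary points and $n_r$ interior points, provided that
$$\lambda=\min(n_e,n_r)^{-\kappa},\qquad \kappa=\frac{1}{12+4H(1+(2+H)\deg)}.\tag{1}$$
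This decay is very slow. With $H=2$, $\deg=3$ and $10^4$ points, it gives $\lambda\approx0.92$. DBB note that (1) may be suboptimal, and their experiments use $\kappa=1/2$. We ask how large $\kappa$ can be.

**Related work and contributions.** Other analyses of the collocation error use Hölder penalties (Shin et al., 2020), quadrature estimates involving the trained network (Mishra and Molinaro, 2023), or prescribed bounds on the weights (De Ryck and Mishra, 2022; Andre-Sloan et al., 2026). For linear elliptic problems, Ling et al. (2026) obtain stability on the subclass of networks whose residuals satisfy an inverse inequality. The rate of DBB in the number of *observations* has been improved by kernel methods (Doumèche et al., 2024; Doumèche, 2026). These two papers integrate the residual exactly, so the present question does not arise there. We know of no improvement of (1), and of no earlier result locating where consistency breaks down.

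We prove matching positive and negative results. The positive one rests on an inequality between the supremum norm and the $L^2$ norm of the residual, valid for every network. Three ideas come from elsewhere.

- Combining such an inequality with covering numbers is standard in nonlinear least squares (Eigel et al., 2022).
- Its proof adapts the method of ascending chains of ideals of Novikov and Yakovenko (1999).
- Hiding a steep transition between sample points underlies the examples of DBB and the sampling lower bounds of Berner et al. (2023) and Grohs and Trödler (2026).

The additional difficulty in our main negative result is to force *every minimizer of the penalized risk* to contain a harmful transition.

**Overview.** Section 2 sets up the problem and defines $\kappa^\star$. Section 3 shows that ridge PINNs overfit above $\kappa^\star$ (Theorem 3.1). Section 4 proves consistency below $\kappa^\star$ (Theorem 4.2). Section 5 derives the optimal exponent for the strong convergence of Sobolev-regularized PINNs. The proofs are in the Appendix.

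## 2. The PINN framework

**Notation.** We use the setting of DBB and write $d$ for their input dimension $d_1$. The set $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain, $E\subseteq\partial\Omega$ is closed, $\mu_E$ is a probability measure on $E$, and $h:E\to\mathbb R^{d_2}$ is bounded and measurable. Functions in $C^\infty(\bar\Omega)$ are continuous on $\bar\Omega$ and have bounded derivatives of all orders on $\Omega$. Euclidean balls are denoted by $\mathbb B(x,r)$.

**The class of neural networks.** For $H\geqslant2$ and $D\geqslant1$, the class $\mathrm{NN}_H(D)$ consists of the maps
$$u_\theta=\mathcal A_{H+1}\circ(\tanh\circ\mathcal A_H)\circ\cdots\circ(\tanh\circ\mathcal A_1):\mathbb R^d\to\mathbb R^{d_2},\qquad \mathcal A_k(x)=W_kx+b_k,$$
with $H$ hidden layers of width $D$. The vector $\theta$ collects all weights and biases.

**The operators.**

**Definition 2.1 (Polynomial operator, degree and weight).** A polynomial operator $\mathscr F(u,x)$ is a finite sum of monomials
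$$\phi(x)\prod_{j=1}^m\partial^{\alpha_j}u_{i_j}(x),\qquad \phi\in C^\infty(\bar\Omega),\quad m\geqslant0.$$
With $k=\sum_j|\alpha_j|$, this monomial has *degree* $m+k$ and *weight* $m+Hk$. The degree $\deg$ and the weight $q$ of a system $\mathscr F_1,\dots,\mathscr F_M$ are the largest degree and the largest weight of its monomials. We assume that $q\geqslant1$.

The operators and the degree are those of DBB. One always has $q\leqslant1+H(\deg-1)$, with equality for linear systems.

**Definition 2.2 (Critical exponent).** We set
$$s=\min(2q,Hd),\qquad \kappa^\star=\frac2s=\max\Big(\frac1q,\frac2{Hd}\Big)\leqslant1.$$

**The risks.** The observations $(X_i,Y_i)_{i\leqslant n}$, with $X_i\in\Omega$, are held fixed. Let $(X^{(e)}_j)$ and $(X^{(r)}_j)$ be i.i.d. sequences with law $\mu_E$ and with the uniform law on $\Omega$, respectively. For $\lambda_d,\lambda_e\geqslant0$, the empirical and theoretical risks are
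$$R(\theta)=\frac{\lambda_d}n\sum_{i=1}^n\|u_\theta(X_i)-Y_i\|_2^2+\frac{\lambda_e}{n_e}\sum_{j=1}^{n_e}\|(u_\theta-h)(X_j^{(e)})\|_2^2+\frac1{n_r}\sum_{k=1}^M\sum_{j=1}^{n_r}\mathscr F_k(u_\theta,X_j^{(r)})^2,$$
$$\mathscr R_n(u)=\frac{\lambda_d}n\sum_{i=1}^n\|u(X_i)-Y_i\|_2^2+\lambda_e\int_E\|u-h\|_2^2\,d\mu_E+\frac1{|\Omega|}\sum_{k=1}^M\int_\Omega\mathscr F_k(u,x)^2dx.$$
In the PDE solver case $\lambda_d=0$, we write $\mathscr R$ for $\mathscr R_n$. Given $\lambda=\lambda(n_e,n_r)>0$, the ridge risk is
$$R^{(\mathrm{ridge})}(\theta)=R(\theta)+\lambda\|\theta\|_2^2.$$
It is continuous and coercive, so it attains its minimum.

A *minimizing sequence* $\hat\theta(p,n_e,n_r)$ is one whose ridge risk tends to this minimum as $p\to\infty$, for fixed $(n_e,n_r)$. This is the notion used by DBB. An *approximate minimizer* is a family $\hat\theta(n_e,n_r)$ such that $R^{(\mathrm{ridge})}(\hat\theta)-\min R^{(\mathrm{ridge})}\to0$ as $n_e,n_r\to\infty$, at any speed. It models training that is stopped after finitely many steps.

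## 3. Ridge PINNs can overfit

The value of $\kappa^\star$ has a heuristic explanation. The penalty permits parameters of size $w\approx\lambda^{-1/2}$, and hence transitions of height $w$ and thickness $w^{-H}$. The residual is then at most of order $w^q$. To contribute to the theoretical risk, it must occupy a volume of at least $w^{-2q}$, and it cannot be confined to a volume below $w^{-Hd}$. It can thus escape the collocation points when $w^{-s}\lesssim1/n_r$.

**Global minimizers.** The first result shows that this can happen to all minimizers at once.

**Theorem 3.1 (Overfitting above the critical exponent).** Fix integers $H\geqslant2$ and $d,m,K\geqslant1$. Let $q=m+HK$ and $\kappa>\kappa^\star$. There is a PDE solver problem in dimension $d$, with $h=0$, $\lambda_e=1$, and a polynomial system of degree $m+K$ and weight $q$, that has the following property. Take $n_e=n_r=N$ and $\lambda=N^{-\kappa}$. Then, for every width $D\geqslant1$, almost surely, all minimizing sequences satisfy
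$$\lim_{N\to\infty}\liminf_{p\to\infty}\mathscr R(u_{\hat\theta(p,N,N)})=\infty,$$
although $\mathscr R(0)=1$.

A system containing a derivative has weight at least $H+1$, and every such weight is of the form $m+HK$. The theorem therefore covers all depths, widths, dimensions and weights of differential systems.

**Standard equations.** The problem in Theorem 3.1 is designed for the purpose: its system has no exact solution and, when $d\geqslant2$, $E$ is a Cantor set. The same exponent nevertheless governs familiar equations on boxes.

**Theorem 3.2 (Overfitting for standard equations).** Let $\Omega$ be the interior of a convex polytope with a vertex $x_0$ such that $\mu_E(\mathbb B(x_0,r))=O(r^{d-1})$. Assume that the system has weight $q=1+HK$ with $K\geqslant1$, and that
$$\mathscr F_1(u,x)=\sum_{|\alpha|=K}\langle A_\alpha(x),\partial^\alpha u(x)\rangle+\text{monomials of weight less than }q,$$
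where the $A_\alpha(x_0)$ are not all zero. Let $D\geqslant3$ and $\lambda\leqslant n_r^{-\kappa}$ with $\kappa>\kappa^\star$. Then, for every $u_0\in\mathrm{NN}_H(D-2)$, there are networks $u_{\theta(n_r)}\in\mathrm{NN}_H(D)$ such that, as $n_e,n_r\to\infty$,
$$R^{(\mathrm{ridge})}(\theta(n_r))\to\mathscr R_n(u_0)\ \text{ in probability},\qquad \mathscr R_n(u_{\theta(n_r)})\to\infty.$$

The condition on $\mu_E$ holds when it has a bounded surface density. The condition on the system holds for the advection, heat, wave, Poisson, Maxwell, viscous Burgers and Navier–Stokes equations. For each of them, above $\kappa^\star$, the ridge risk cannot distinguish a good network from one with unbounded theoretical risk. If $\mathscr R_n(u_0)=0$, then $\theta(n_r)$ is an inconsistent approximate minimizer, in probability.

**The logarithmic factor.** For approximate minimizers, consistency can already fail slightly above $\lambda=N^{-\kappa^\star}$.

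**Proposition 3.3 (Overfitting at the critical exponent).** Let $H\geqslant2$, $d,q\geqslant1$, $\ell=\min(q,d)$ and $D\geqslant2\ell$. Consider the PDE solver problem on $\Omega=\,]0,1[^d$ with $d_2=\ell$, $E=\{0\}$, $h=0$, and the operator $\mathscr F(u,\cdot)=u_1^{q-\ell+1}u_2\cdots u_\ell$, which has weight $q$. If $n_e=n_r=N$ and $\lambda=o((\log N/N)^{\kappa^\star})$, there are parameters $\hat\theta_N$ such that, in probability,
$$R^{(\mathrm{ridge})}(\hat\theta_N)\to0\qquad\text{and}\qquad\mathscr R(u_{\hat\theta_N})\to\infty.$$

## 4. Consistency of ridge PINNs for linear and nonlinear PDE systems

The next proposition shows that no network concentrates its residual more than the heuristic of Section 3 predicts, even when its neurons nearly cancel.

**Proposition 4.1 (Inverse inequality for the residual).** Let $\mathscr F$ be a polynomial operator of weight at most $q$. There is a constant $C$, depending only on $\Omega$, $\mathscr F$ and the architecture, such that, for all $\theta$,
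$$\sup_{x\in\Omega}\mathscr F(u_\theta,x)^2\leqslant C(1+\|\theta\|_2)^{s}\Big(1+\int_\Omega\mathscr F(u_\theta,x)^2dx\Big).$$

**Theorem 4.2 (Risk-consistency up to the critical scale).** Let $\mathscr F_1,\dots,\mathscr F_M$ be polynomial operators. Assume that, as $n_e,n_r\to\infty$,
$$\lambda\to0\qquad\text{and}\qquad\delta^2:=\frac{\log n_r}{n_r\lambda^{1/\kappa^\star}}+\frac{\log n_e}{n_e\lambda}\to0.\tag{2}$$
Then the following statements hold almost surely.

(i) For every $t>0$, one has $|R(\theta)-\mathscr R_n(u_\theta)|=O(\delta)$, uniformly over all $\theta$ with $R^{(\mathrm{ridge})}(\theta)\leqslant t$.

(ii) Every approximate minimizer satisfies
$$\lim_{n_e,n_r\to\infty}\mathscr R_n(u_{\hat\theta(n_e,n_r)})=\inf_{u\in\mathrm{NN}_H(D)}\mathscr R_n(u).$$

(iii) Every choice of minimizing sequences satisfies
$$\lim_{n_e,n_r\to\infty}\limsup_{p\to\infty}\mathscr R_n(u_{\hat\theta(p,n_e,n_r)})=\inf_{u\in\mathrm{NN}_H(D)}\mathscr R_n(u).$$

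Moreover, the right-hand side tends to $\inf_{u\in C^\infty(\bar\Omega,\mathbb R^{d_2})}\mathscr R_n(u)$ as $D\to\infty$.

With $N=\min(n_e,n_r)$, condition (2) holds whenever
$$(\log N/N)^{\kappa^\star}\ll\lambda\ll1.$$
By Proposition 3.3, this range is sharp for (i) and (ii), including the logarithm. In particular, Theorems 4.6 and 4.7 of DBB hold for every $0<\kappa<\kappa^\star$, and without their Lipschitz assumption on $h$. By Theorem 3.1, both fail for every $\kappa>\kappa^\star$.

**Corollary 4.3 (The best dimension-free exponent).** Fix $H\geqslant2$ and $\deg\geqslant2$. Consider the exponents $\kappa$ for which $\lambda=\min(n_e,n_r)^{-\kappa}$ gives conclusion (iii) for all problems of degree $\deg$, in all dimensions. Their supremum is
$$\frac1{1+H(\deg-1)}.$$

**Practical considerations.** The exponent $\kappa^\star$ can be read off the equation and the depth. It decreases like $1/H$, whereas (1) decreases like $1/H^2$. For $H=2$, the values are as follows.

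| Equation | $d$ | $q$ | Exponent (1) | $\kappa^\star$ |
|---|---|---|---|---|
| Motion with friction | 1 | 5 | 1/116 | 1 |
| Advection | 2 | 3 | 1/84 | 1/2 |
| Heat, wave, viscous Burgers | 2 | 5 | 1/116 | 1/2 |
| Navier–Stokes | 4 | 5 | 1/116 | 1/4 |
| Poisson | $\geqslant5$ | 5 | 1/116 | 1/5 |

Condition (2) also separates the two samples. Up to logarithms, it requires $n_r\gg\lambda^{-1/\kappa^\star}$ interior points but only $n_e\gg\lambda^{-1}$ boundary points.

## 5. Strong convergence for linear PDE systems

Let $S>d/2$ be an integer, let $\lambda_t>0$, and assume that the $\mathscr F_k$ are affine in $u$ and of order at most $S$. The Sobolev regularization of DBB adds the operators $\sqrt{\lambda_t}\,\partial^\alpha u_i$, $|\alpha|\leqslant S$, to the system. The theoretical risk becomes
$$\mathscr R_n^{(\mathrm{reg})}(u)=\mathscr R_n(u)+\lambda_t\|u\|_{H^S}^2,\qquad\|u\|_{H^S}^2=\frac1{|\Omega|}\sum_{|\alpha|\leqslant S}\int_\Omega\|\partial^\alpha u\|_2^2.$$
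This is a continuous and coercive quadratic functional on $H^S(\Omega,\mathbb R^{d_2})$, so it has a unique minimizer $\hat u_n$. The enlarged system has weight $1+HS$, and its critical exponent is $2/(Hd)$.

**Theorem 5.1 (Optimal exponent for strong convergence).** Let $\lambda=\min(n_e,n_r)^{-\kappa}$, and let $\hat\theta=\hat\theta(p,n_e,n_r,D)$ be minimizing sequences of the ridge risk of the enlarged system.

(i) If $0<\kappa<2/(Hd)$, then, almost surely,
$$\lim_{D\to\infty}\limsup_{n_e,n_r\to\infty}\limsup_{p\to\infty}\|u_{\hat\theta}-\hat u_n\|_{H^S}=0.$$

(ii) Let $\kappa>2/(Hd)$. Take $\Omega=\,]0,1[^d$, $d_2=1$, $E=\{0\}$, $h=1$, $\lambda_e=1$, $\lambda_d=0$, $n_e=n_r=N$, and any linear operators $\mathscr F_k$ without source term. Then, for every $D$, almost surely,
$$\lim_{N\to\infty}\liminf_{p\to\infty}\|u_{\hat\theta}\|_{H^S}=\infty.$$

Theorem 5.7 of DBB gives convergence in $H^{S-1}$, with the exponent (1) for $\deg=S+1$. The threshold $2/(Hd)$ depends neither on the equation nor on $S$. In the experiment of DBB one has $H=d=2$, so their choice $\kappa=1/2$ is exactly the critical value.

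## 6. Conclusion

The consistency theorem for ridge PINNs holds below $\kappa^\star=\max(1/q,2/(Hd))$ and fails above it. Three questions remain open here.

- We prove that the logarithmic factor is necessary only for approximate minimizers. The endpoint $\kappa=\kappa^\star$ is undecided for exact minimizers.
- A particular problem may tolerate a larger exponent, for instance when the boundary is smooth.
- The constant in Proposition 4.1 is not explicit in the width, which we keep fixed while the samples grow.

## Appendix A. Some useful lemmas

The positive constants $c$ and $C$ may change from line to line. They may depend on the problem, the architecture and the order of differentiation, but not on $\theta$, $w$, $n_e$ or $n_r$. We write $\Lambda=1+\|\theta\|_2$.

Let $a_k(x)\in\,]-1,1[^D$ be the output of the $k$th hidden layer, and let $\mathbf a=(a_1,\dots,a_H)$. Set $V_k=W_k/\Lambda$ and $\eta=1/\Lambda$, and let $\Delta_k$ be the diagonal matrix with entries $1-a_{k,j}^2$. The chain rule gives
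$$\Lambda^{-H}\partial_ia_k=\eta^{H-k}\,\Delta_kV_k\Delta_{k-1}V_{k-1}\cdots\Delta_1V_1e_i,\tag{3}$$
where $e_i$ is the $i$th basis vector. The right-hand side is a fixed polynomial in $(\mathbf a,V,\eta)$, and all these variables lie in $[-1,1]$.

**Lemma A.1 (Bounding the derivatives).** For every multi-index $\alpha$, one has $\|\partial^\alpha u_\theta\|_2\leqslant C\Lambda^{1+H|\alpha|}$ on $\mathbb R^d$, and $\|\nabla_\theta\partial^\alpha u_\theta\|_2\leqslant C\Lambda^C$ on $\bar\Omega$.

*Proof.* Iterating (3) shows that $\Lambda^{-H|\alpha|}\partial^\alpha a_H$ is a fixed polynomial in $(\mathbf a,V,\eta)$, and hence is bounded. The output layer contributes one more factor $\Lambda$. For the second bound, $\partial^\alpha u_\theta$ is a fixed polynomial in $(\theta,\mathbf a)$, and $\nabla_\theta\mathbf a$ is a fixed polynomial in $(\theta,\mathbf a,x)$. ∎

Both estimates are also in DBB, the first as Proposition 4.2.

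**Lemma A.2 (Steps and bumps).** For $w\geqslant1$, let $\rho=w^{-H}$, let $\sigma_w$ be the $H$-fold iterate of $x\mapsto\tanh(wx)$, and set
$$\psi_w(\tau)=\sigma_w(\rho(\tau+1))-\sigma_w(\rho(\tau-1)).$$
For every $k\geqslant0$,
$$\Big|\frac{d^k}{d\tau^k}\big(\sigma_w(\rho\tau)-\operatorname{sgn}\tau\big)\Big|\leqslant Ce^{-c\min(|\tau|,w)}\quad(\tau\neq0),\qquad|\psi_w^{(k)}(\tau)|\leqslant Ce^{-c\min(|\tau|,w)}\quad(\tau\in\mathbb R).$$
Moreover, $\psi_w$ tends to $\psi=\tanh(\cdot+1)-\tanh(\cdot-1)$ in $C^k([-1,1])$ as $w\to\infty$.

*Proof.* Write $\sigma_w(\rho\tau)=\tanh z_H$, where $z_1=w^{1-H}\tau$ and $z_{j+1}=w\tanh z_j$. By symmetry, we may take $\tau>0$. Since $\tanh z\geqslant\min(z,1)/2$ for $z\geqslant0$, induction gives $z_j\geqslant2^{1-j}\min(w^{j-H}\tau,w)$. The first bound for $k=0$ follows from $1-\tanh z\leqslant2e^{-2z}$.

By (3), every derivative of $\tau\mapsto\sigma_w(\rho\tau)$ of positive order equals $1-\tanh^2z_H$ times a bounded factor. This proves the first bound for $k\geqslant1$, and the bound on $\psi_w$ follows.

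Finally, $\tanh z=z+O(z^3)$ gives by induction that $w^{H-j}z_j\to\tau$ locally uniformly. Hence $\psi_w\to\psi$ locally uniformly. The derivatives of every order are uniformly bounded, so they converge too, by the Arzelà–Ascoli theorem. ∎

We call a quantity *negligible* if it is $O(w^{-j})$ for every $j$. Both bounds in Lemma A.2 are negligible when $|\tau|\geqslant\log^2w$.

**Lemma A.3 (Local inverse inequality).** Let $\mathcal C$ be a nonempty open subset of the unit ball such that $\epsilon\mathcal C\subseteq\mathcal C$ for $0<\epsilon\leqslant1$, and let $k_0\in\mathbb N$. There is a constant $C$ with the following property. For all $\theta$, all $x_0\in\mathbb R^d$, all orthogonal matrices $O$, and all real polynomials $Q$ of degree at most $k_0$, the function
$$g(y)=Q\big(y,\mathbf a(x_0+\Lambda^{-H}y)\big)$$
satisfies $g(0)^2\leqslant C\int_{O\mathcal C}g(y)^2dy$.

*Proof.* By homogeneity, we may assume that the vector $\mathbf c$ of coefficients of $Q$ has its entries in $[-1,1]$. Regard $(y,\mathbf a,V,\eta,\mathbf c)$ as indeterminates, so that $Q$ becomes a single element of the ring $\mathcal P=\mathbb R[y,\mathbf a,V,\eta,\mathbf c]$.

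Let $\mathcal D_i$ be the derivation of $\mathcal P$ that sends $y_j$ to $\mathbf 1_{i=j}$, sends $a_k$ to the right-hand side of (3), and vanishes on $V$, $\eta$ and $\mathbf c$. Put $Q_\beta=\mathcal D_1^{\beta_1}\cdots\mathcal D_d^{\beta_d}Q$. By (3),
$$\partial^\beta g(y)=Q_\beta\big(y,\mathbf a(x_0+\Lambda^{-H}y),V,\eta,\mathbf c\big).$$

By Hilbert's basis theorem, the ideal generated by all the $Q_\beta$ is generated by those with $|\beta|\leqslant k_1$, for some $k_1$. Thus
$$Q_\gamma=\sum_{|\beta|\leqslant k_1}P_{\gamma\beta}Q_\beta\qquad\text{for }|\gamma|=k_1+1,$$
where $k_1$ and the $P_{\gamma\beta}\in\mathcal P$ depend only on $d$, $H$, $D$ and $k_0$.

When $\|y\|_2\leqslant1$, all the variables lie in $[-1,1]$, so the $P_{\gamma\beta}$ are bounded. The vector $U=(\partial^\beta g)_{|\beta|\leqslant k_1}$ therefore satisfies $\|\partial_iU\|_2\leqslant C\|U\|_2$ on the unit ball. Grönwall's lemma along rays gives $\|U(y)\|_2\leqslant C\|U(0)\|_2$ there. Consequently, the Taylor polynomial $T$ of $g$ of order $k_1$ at $0$ satisfies
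$$|g(y)-T(y)|\leqslant C\|y\|_2^{k_1+1}\|U(0)\|_2.$$

Norms on the polynomials of degree at most $k_1$ are equivalent, and the orthogonal group is compact. Hence $\|T(\epsilon\,\cdot)\|_{L^2(O\mathcal C)}\geqslant c\epsilon^{k_1}\|U(0)\|_2$ for $0<\epsilon\leqslant1$, uniformly in $O$. It follows that
$$\epsilon^{-d/2}\|g\|_{L^2(O\mathcal C)}\geqslant\|g(\epsilon\,\cdot)\|_{L^2(O\mathcal C)}\geqslant(c-C\epsilon)\,\epsilon^{k_1}\|U(0)\|_2.$$
Fix $\epsilon$ with $C\epsilon\leqslant c/2$, and use $|g(0)|\leqslant\|U(0)\|_2$. ∎

**Lemma A.4 (Relative deviations).** Let $\mu_N$ be the empirical measure of the first $N$ terms of an i.i.d. sequence with law $\mu$. Let $f_\theta\geqslant0$ be measurable functions such that, for some $b\geqslant1$,
$$\sup|f_\theta-f_{\theta'}|\leqslant C(1+\|\theta\|_2+\|\theta'\|_2)^C\|\theta-\theta'\|_2,\qquad\sup f_\theta\leqslant C\Lambda^b(1+\mu f_\theta).$$
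Set $\delta_N(\theta)=(\Lambda^b\log N/N)^{1/2}$. Almost surely, for all large $N$ and all $\theta$ with $\delta_N(\theta)\leqslant1$,
$$|\mu_Nf_\theta-\mu f_\theta|\leqslant C\delta_N(\theta)(1+\mu f_\theta).$$

*Proof.* For $N\geqslant3$, these parameters lie in the ball of radius $N$. This ball has a deterministic net with at most $N^C$ points such that every $\theta$ has a net point $\theta'$ with $\|\theta-\theta'\|_2\leqslant1$ and $\sup|f_\theta-f_{\theta'}|\leqslant1/N$.

The variance of $f_{\theta'}$ is at most $(\sup f_{\theta'})\,\mu f_{\theta'}$. By Bernstein's inequality and a union bound, with probability at least $1-N^{-2}$, all net points satisfy
$$|\mu_Nf_{\theta'}-\mu f_{\theta'}|\leqslant C\sqrt{\frac{(\sup f_{\theta'})\,\mu f_{\theta'}\log N}N}+C\frac{(\sup f_{\theta'})\log N}N\leqslant C\big(\delta_N(\theta')+\delta_N(\theta')^2\big)(1+\mu f_{\theta'}).$$
Since $\delta_N(\theta')\leqslant2^{b/2}\delta_N(\theta)$ and $1/N\leqslant\delta_N(\theta)$, the claimed bound holds at $\theta$ on this event. The Borel–Cantelli lemma concludes. ∎

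**Lemma A.5 (Empty sets).** Let $\Sigma_N\subseteq\Omega$ be eventually decreasing deterministic sets with $|\Sigma_N|=O(N^{-1-c})$. Almost surely, for all large $N$, none of $X_1^{(r)},\dots,X_N^{(r)}$ lies in $\Sigma_N$.

*Proof.* A failure for some $N\in[2^k,2^{k+1}]$, with $k$ large, places one of the first $2^{k+1}$ points in $\Sigma_{2^k}$. This has probability $O(2^{-ck})$, which is summable. ∎

## Appendix B. Proofs of Section 3

### B.1 Proof of Theorem 3.1

The system will force one output to be almost as large as the penalty allows, while the boundary condition forces it to be small on $E$. The geometry is chosen so that the resulting transition can avoid the collocation points but must have a large residual.

**Step 1: The domain.** If $d=1$, let $\nu=1$. If $d\geqslant2$, choose $\nu$ such that
$$\max\Big(1,\frac2{H\kappa}\Big)<\nu<\min\Big(d,\frac{2q}H\Big),$$
which is possible because $\kappa>\kappa^\star$ and $q>H$. In both cases,
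$$2/\kappa<H\nu<2q.\tag{4}$$

Suppose that $d\geqslant2$. Let $E'\subset\mathbb B(0,1/4)\subset\mathbb R^{d-1}$ be a product of $d-1$ self-similar Cantor sets, each of dimension $(d-\nu)/(d-1)\in\,]0,1[$. For $0<t\leqslant1$, the set $E'$ is covered by $Ct^{\nu-d}$ balls of radius $t$, and its natural probability measure gives mass at most $Ct^{d-\nu}$ to any ball of radius $t$. Let $\mu_E$ be this measure, placed on $E=\{0\}\times E'$, and set
$$\Omega=\{(x_1,x'):\operatorname{dist}(x',E')<x_1<1\}.$$
This set is a union of truncated convex cones, all of which contain $\mathbb B((3/4,0),1/8)$. It is bounded and star-shaped with respect to a ball, and hence is a Lipschitz domain (Maz'ya, 2011, Section 1.1.8). The covering bound gives
$$|\Omega\cap\{x_1\leqslant t\}|\leqslant Ct^\nu.\tag{5}$$

Let $\mathbf e=(0,e')$ have law $\mu_E$, and let $\mathbf z=(1,z')$, where $z'$ is independent of $\mathbf e$ and uniform in the unit ball of $\mathbb R^{d-1}$. For $0<t<1$, the point $\mathbf e+t\mathbf z$ lies in $\Omega$, and $e'+tz'$ has density at most $Ct^{1-d}t^{d-\nu}=Ct^{1-\nu}$. Thus, for every measurable $f\geqslant0$,
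$$\mathbb E_{\mathbf e,\mathbf z}\int_0^1f(\mathbf e+t\mathbf z)\,t^{\nu-1}dt\leqslant C\int_\Omega f.\tag{6}$$

If $d=1$, take $\Omega=\,]0,1[$, $E=\{0\}$, $\mathbf e=0$ and $\mathbf z=1$. Then (5) and (6) are immediate.

**Step 2: The system.** By (4), we can fix $J\geqslant2$ so large that $\beta=2/(2^J+2)$ satisfies
$$(1-\beta)\kappa H\nu>2.\tag{7}$$
The outputs are $u=(v_0,\dots,v_J)$, and the operators are
$$v_0,\qquad v_0v_1-1,\qquad v_j-v_{j-1}^2\quad(2\leqslant j\leqslant J),\qquad\partial^\alpha(v_J^m)\quad(1\leqslant|\alpha|\leqslant K).$$
This system has degree $m+K$ and weight $m+HK$, and $\mathscr R(0)=1$. Define
$$B=\lambda^{-\beta/2},\qquad w=B^{2^{J-1}}=\lambda^{-(1-\beta)/2},\qquad\rho=w^{-H},\qquad r=\rho\log^2w.$$
Note that $\lambda w^2=B^{-2}$.

**Step 3: The minimum is small.** By (5), (7) and Lemma A.5, almost surely, all interior collocation points satisfy $x_1>2r$ for large $N$. Consider the network
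$$x\mapsto\tfrac12\big(1+\sigma_w(x_1-r)\big)\,\mathbf b,\qquad\mathbf b=(B^{-1},B,B^2,B^4,\dots,B^{2^{J-1}}).$$
It uses one neuron per layer, and its parameter has norm $O(w)$. By Lemma A.2, it is negligible on $E$. At the interior points, it differs from the constant $\mathbf b$ by a function that is negligible together with its derivatives. All the operators vanish at $\mathbf b$, except the first, which equals $B^{-1}$. Hence
$$\min R^{(\mathrm{ridge})}\leqslant C_0B^{-2}$$
for some constant $C_0$. It now suffices to show that $\mathscr R(u_\theta)\to\infty$, uniformly over all $\theta$ such that
$$R^{(\mathrm{ridge})}(\theta)\leqslant2C_0B^{-2}.\tag{8}$$

**Step 4: The last output is large.** Assume (8). The ridge term gives $\|\theta\|_2\leqslant Cw$. Fix a small $\epsilon>0$, to be chosen in Step 5.

By Markov's inequality, at all but a fraction $\epsilon$ of the interior points, every residual is at most $C_\epsilon/B$ in absolute value. At such a point, for large $N$,
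$$|v_0|\leqslant C_\epsilon/B,\qquad|v_0v_1|\geqslant1/2,\qquad v_j\geqslant v_{j-1}^2-1\quad(2\leqslant j\leqslant J).$$
Thus $|v_1|\geqslant B/(2C_\epsilon)$. By induction, $v_J\geqslant c_1w$, with $c_1=c_1(\epsilon)>0$. Similarly, for large $N$, one has $|v_J|\leqslant1$ at all but a fraction $\epsilon$ of the boundary points.

The superlevel sets of the scalar tanh networks with a fixed architecture form a class of finite VC dimension (Karpinski and Macintyre, 1997). The uniform law of large numbers therefore applies to these sets, and to sublevel sets by a change of sign. Almost surely, for large $N$ and all $\theta$ satisfying (8), we obtain
$$|\{x\in\Omega:v_J(x)<c_1w\}|\leqslant2\epsilon|\Omega|,\qquad\mu_E(|v_J|>1)\leqslant2\epsilon.\tag{9}$$

**Step 5: The transition has a large residual.** Call $(\mathbf e,\mathbf z)$ *good* if $|v_J(\mathbf e)|\leqslant1$ and the set
$$I=\{t\in[1/2,1[\ :v_J(\mathbf e+t\mathbf z)\geqslant c_1w\}$$
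has measure at least $1/4$. By (6) and (9), the expected measure of $[1/2,1[\,\setminus I$ is at most $C\epsilon$, where $C$ depends only on $\Omega$ and $\mu_E$. We fix $\epsilon$ so small that $(\mathbf e,\mathbf z)$ is good with probability at least $1/2$.

Take a good pair and set $\varphi(t)=v_J(\mathbf e+t\mathbf z)^m$. By Lemma A.1, $\|\nabla v_J\|_2\leqslant Cw^{1+H}$. Hence, with $t_0=c_2\rho$ and a small constant $c_2>0$, one has $|v_J(\mathbf e+t_0\mathbf z)|\leqslant c_1w/2$ for large $N$. For $t_1\in I$, Taylor's formula at $t_1$ gives
$$\tfrac12(c_1w)^m\leqslant|\varphi(t_0)-\varphi(t_1)|\leqslant\sum_{k=1}^{K-1}|\varphi^{(k)}(t_1)|+\int_{t_0}^1t^{K-1}|\varphi^{(K)}(t)|\,dt.$$
Averaging over $t_1\in I$ and applying the Cauchy–Schwarz inequality, we get
$$w^{2m}\leqslant C\Big(1+\int_{t_0}^1t^{2K-1-\nu}dt\Big)\sum_{k=1}^K\int_0^1\varphi^{(k)}(t)^2\,t^{\nu-1}dt.$$

Now $\varphi^{(k)}(t)^2\leqslant C\sum_{|\alpha|=k}\big(\partial^\alpha(v_J^m)(\mathbf e+t\mathbf z)\big)^2$. Integrating over the good pairs and using (6) yields
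$$w^{2m}\leqslant C\big(\log w+w^{H(\nu-2K)}\big)\,\mathscr R(u_\theta).$$
By (4), $H(\nu-2K)<2m$. Hence $\mathscr R(u_\theta)\to\infty$ uniformly under (8). ∎

### B.2 Proof of Theorem 3.2

**Step 1: The network.** Since $x_0$ is a vertex, there is a nonempty open set of unit vectors $\omega$ for which $\langle\omega,x-x_0\rangle\geqslant c\|x-x_0\|_2$ on $\bar\Omega$. Choose one such that $\mathbf b=\sum_{|\alpha|=K}\omega^\alpha A_\alpha(x_0)\neq0$. For small $t>0$, the section $\Omega\cap\{\langle\omega,x-x_0\rangle=t\}$ has area proportional to $t^{d-1}$.

Choose $\xi\in\,]1/s,\kappa/2[$ and $\epsilon\in\,]0,1/2[$ with $\xi(s-\epsilon)>1$. Set $w=n_r^\xi$ and $\rho=w^{-H}$. Let $\Gamma=w$ if $s=2q$, and $\Gamma=w^{1-\epsilon}$ otherwise. Define $r$ by $r^{d-1}=w^{H-s+\epsilon}$ if $d\geqslant2$, and by $r=\rho^{1/2}$ if $d=1$.

If $d\geqslant2$, then $2H\leqslant s\leqslant Hd$. If $d=1$, then $s=H$. In both cases $r\to0$, and $r/\rho$ is a positive power of $w$. Let
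$$u_\theta(x)=u_0(x)+\Gamma\,\psi_w(\tau(x))\,\mathbf b,\qquad\tau(x)=\frac{\langle\omega,x-x_0\rangle-r}\rho.$$
This network belongs to $\mathrm{NN}_H(D)$, and $\lambda\|\theta\|_2^2\leqslant C\lambda w^2\to0$.

**Step 2: The empirical risk.** The function $u_\theta-u_0$ and its derivatives are negligible outside
$$\Sigma=\{x\in\bar\Omega:|\tau(x)|\leqslant\log^2w\}\subseteq\mathbb B(x_0,Cr).$$
We have $n_r|\Sigma|\leqslant Cn_rw^{-s+\epsilon}\log^2w\to0$. So, with probability tending to one, $\Sigma$ contains no interior collocation point. For large $n_r$, it contains no $X_i$ either.

If $d=1$, the set $\Sigma$ eventually avoids $E$. If $d\geqslant2$, then
$$\int_E\|u_\theta-u_0\|_2^2\,d\mu_E\leqslant C\Gamma^2r^{d-1}+o(1).$$
When $s=2q$, one has $\Gamma^2r^{d-1}=w^{2+H-2q+\epsilon}\leqslant w^{\epsilon-H}$. Otherwise, $\Gamma^2r^{d-1}=w^{2+H-s-\epsilon}\leqslant w^{-\epsilon}$. By Markov's inequality, the empirical boundary norm of $u_\theta-u_0$ tends to zero in probability.

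The law of large numbers for $u_0$ now shows that $R^{(\mathrm{ridge})}(\theta)\to\mathscr R_n(u_0)$ in probability.

**Step 3: The theoretical risk.** By Lemma A.1, the monomials of weight less than $q$ are $O(w^{q-1})=o(\Gamma\rho^{-K})$. Thus, uniformly on $\Omega\cap\{|\tau|\leqslant1\}$,
$$\mathscr F_1(u_\theta,x)=\Gamma\rho^{-K}\big(\|\mathbf b\|_2^2\,\psi^{(K)}(\tau(x))+o(1)\big).$$
The function $\psi$ is analytic and is not a polynomial, so $\int_{-1}^1(\psi^{(K)})^2>0$. Hence
$$\mathscr R_n(u_\theta)\geqslant c\,\Gamma^2\rho^{1-2K}r^{d-1}.$$
The right-hand side equals $cw^\epsilon$ if $s=2q$. Otherwise $2q\geqslant s+1$, and it is at least $cw^{1-2\epsilon}$. It diverges in both cases. ∎

### B.3 Proof of Proposition 3.3

Let $L=\lceil(4N/\log N)^{1/\ell}\rceil$. Divide $\Omega$ into $L^\ell$ cells by cutting each of the first $\ell$ coordinates into $L$ equal intervals. For large $N$, a given cell contains no collocation point with probability $(1-L^{-\ell})^N\geqslant N^{-1/2}$, and these events are pairwise negatively correlated.

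At least $(L/2)^\ell$ cells have a center $\zeta$ with $\zeta_1,\dots,\zeta_\ell\geqslant1/2$. By Chebyshev's inequality, one of them is empty with probability tending to one. By Chernoff's bound, with probability tending to one, every cell contains at most $C\log N$ points. We work on these two events and let $\zeta$ be the center of such an empty cell.

Let $T=T(N)\to\infty$ with $T\leqslant\log N$. Define $\rho=1/(LT)$, $w=\rho^{-1/H}$ and $\Gamma^{2q}=T\rho^{-\ell}$, and set
$$u_j(x)=\Gamma\,\psi_w\big((x_j-\zeta_j)/\rho\big),\qquad1\leqslant j\leqslant\ell.$$
This network has width $2\ell$. Since $\max(1/q,2/(H\ell))\leqslant\kappa^\star$, its parameter satisfies
$$\|\hat\theta_N\|_2^2\leqslant C(\Gamma^2+w^2)\leqslant CT^C(N/\log N)^{\kappa^\star}.$$
The ridge term therefore tends to zero if $T$ grows slowly enough. By Lemma A.2, the boundary term is negligible, and $\mathscr R(u)\geqslant c\Gamma^{2q}\rho^\ell=cT\to\infty$.

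A point in a cell at sup-distance $k\geqslant1$ from the empty one, in grid units, satisfies $\max_{j\leqslant\ell}|x_j-\zeta_j|/\rho\geqslant kT/2$. Lemma A.2 thus bounds the interior empirical term by
$$C\Gamma^{2q}\Big(\frac{\log N}N\sum_{k\geqslant1}k^{\ell-1}e^{-ckT}+e^{-cw}\Big)\leqslant CT^{\ell+1}e^{-cT}+o(1),$$
which tends to zero. ∎

## Appendix C. Proofs of Section 4

### C.1 Proof of Proposition 4.1

By Lemma A.1, each product $\prod_j\partial^{\alpha_j}u_{i_j}$ occurring in $\mathscr F(u_\theta,\cdot)$ is bounded by $C\Lambda^q$. Thus $\sup\mathscr F(u_\theta,\cdot)^2\leqslant C\Lambda^{2q}$, which settles the case $s=2q$.

For the case $s=Hd$, recall that a bounded Lipschitz domain satisfies the cone condition (Adams and Fournier, 2003, Chapter 4). Thus there is an open truncated cone $\mathcal C$ with vertex $0$, contained in the unit ball, such that every $x_0\in\Omega$ admits an orthogonal matrix $O$ with $x_0+O\mathcal C\subseteq\Omega$.

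Fix $x_0$ and let $\rho=\Lambda^{-H}$. In $\mathscr F(u_\theta,x_0+\rho y)$, replace every coefficient $\phi$ by its Taylor polynomial of order $q$ at $x_0$, and call the result $g(y)$. Then $g(0)=\mathscr F(u_\theta,x_0)$ and
$$|g(y)-\mathscr F(u_\theta,x_0+\rho y)|\leqslant C\rho^{q+1}\Lambda^q\leqslant C\qquad(y\in O\mathcal C).$$
By (3), $g$ is a polynomial in $y$ and $\mathbf a(x_0+\rho y)$, whose degree is bounded independently of $\theta$ and $x_0$. Lemma A.3 gives
$$\mathscr F(u_\theta,x_0)^2\leqslant C\int_{O\mathcal C}g^2\leqslant C\rho^{-d}\int_\Omega\mathscr F(u_\theta,x)^2dx+C.$$
Since $\rho^{-d}=\Lambda^{Hd}$, the proof is complete. ∎

### C.2 Proof of Theorem 4.2

We apply Lemma A.4 to two families:

- $f_\theta=\sum_k\mathscr F_k(u_\theta,\cdot)^2$ under the uniform law on $\Omega$, with $b=s$, which Proposition 4.1 allows;
- $f_\theta=\|u_\theta-h\|_2^2$ under $\mu_E$, with $b=2$, since $\|u_\theta\|_2\leqslant C\Lambda$ and $h$ is bounded.

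Lemma A.1 gives the Lipschitz condition in both cases. We work on the almost sure event on which both conclusions hold.

**(i)** If $R^{(\mathrm{ridge})}(\theta)\leqslant t$ and $\lambda\leqslant1$, then $\Lambda^2\leqslant2(1+t)/\lambda$. Since $s/2=1/\kappa^\star$, both quantities $\delta_{n_r}(\theta)$ and $\delta_{n_e}(\theta)$ are at most $C_t\delta$. The data terms in $R$ and $\mathscr R_n$ coincide. Hence, for large $n_e$ and $n_r$,
$$|R(\theta)-\mathscr R_n(u_\theta)|\leqslant C_t\delta\,\big(1+\mathscr R_n(u_\theta)\big).$$
Once $C_t\delta\leqslant1/2$, this implies $\mathscr R_n(u_\theta)\leqslant2t+1$. Substituting this bound into the right-hand side proves (i).

**(ii)** On the same event, Lemma A.4 and $\lambda\to0$ give $R^{(\mathrm{ridge})}(\theta_0)\to\mathscr R_n(u_{\theta_0})$ for every fixed $\theta_0$. Thus every approximate minimizer satisfies
$$\limsup_{n_e,n_r\to\infty}R^{(\mathrm{ridge})}(\hat\theta)\leqslant\inf_{\mathrm{NN}_H(D)}\mathscr R_n.$$
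By (i), $\mathscr R_n(u_{\hat\theta})\leqslant R^{(\mathrm{ridge})}(\hat\theta)+O(\delta)$. This gives the upper bound in (ii). The lower bound holds because $u_{\hat\theta}\in\mathrm{NN}_H(D)$.

**(iii)** For fixed $(n_e,n_r)$ and all large $p$, the ridge risk of $\hat\theta(p,n_e,n_r)$ is within $\delta$ of its minimum. The argument for (ii) applies uniformly to these parameters.

Finally, the classes $\mathrm{NN}_H(D)$ increase with $D$. Their union is dense in $C^\infty(\bar\Omega,\mathbb R^{d_2})$ for every $C^K(\Omega)$ norm (DBB, Proposition 2.3), and $\mathscr R_n$ is continuous for this norm when $K$ is large. This proves the last assertion. ∎

### C.3 Proof of Corollary 4.3

For every system of degree $\deg$, one has $\kappa^\star\geqslant1/q\geqslant1/(1+H(\deg-1))$. Theorem 4.2 therefore applies to every smaller positive exponent.

Conversely, take $m=1$, $K=\deg-1$ and $d\geqslant2(1+HK)/H$ in Theorem 3.1. Then $\kappa^\star=1/(1+H(\deg-1))$, and every larger exponent fails. ∎

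## Appendix D. Proof of Theorem 5.1

**(i)** Expanding the quadratic functional at its minimizer gives
$$\lambda_t\|u-\hat u_n\|_{H^S}^2\leqslant\mathscr R_n^{(\mathrm{reg})}(u)-\mathscr R_n^{(\mathrm{reg})}(\hat u_n).$$
Since $C^\infty(\bar\Omega)$ is dense in $H^S(\Omega)$, the infimum of $\mathscr R_n^{(\mathrm{reg})}$ over smooth functions equals $\mathscr R_n^{(\mathrm{reg})}(\hat u_n)$. Theorem 4.2, applied to the enlarged system, proves the claim.

**(ii)** Choose $\xi\in\,]1/(Hd),\kappa/2[$, and set $w=N^\xi$ and $r=w^{-H}\log^2w$. By Lemma A.5, almost surely, the simplex $\Omega\cap\{x_1+\dots+x_d\leqslant2r\}$ contains no interior collocation point for large $N$. Consider the network
$$x\mapsto\tfrac12\big(1-\sigma_w(x_1+\dots+x_d-r)\big).$$
Its value at $0$ is $1$, up to a negligible error. At all interior points, it is negligible together with its derivatives. Since $\lambda w^2\to0$, the minimum of the ridge risk tends to zero.

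Almost surely, the empirical measure of the interior points also converges weakly to the uniform law. Suppose that the conclusion fails at an outcome where both properties hold. Along a subsequence of $N$, there are then networks $u_N$ that are bounded in $H^S(\Omega)$ and whose ridge risks tend to zero.

As $S>d/2$, the embedding of $H^S(\Omega)$ in $C(\bar\Omega)$ is compact. A further subsequence therefore converges uniformly to a continuous function $u_\infty$. The boundary term gives $u_\infty(0)=1$. The term $\lambda_tN^{-1}\sum_ju_N(X_j^{(r)})^2$ gives $\int_\Omega u_\infty^2=0$. These two statements contradict the continuity of $u_\infty$. ∎
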